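\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.73]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}
\newtheorem{nota}[theo]{Notations}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathbb F}
\newcommand{\Ha}{\mathcal H}\newcommand{\A}{\mathcal A}\newcommand{\Nc}{\mathcal N}
\newcommand{\Or}{\mathrm O}\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\trdeg}{trdeg}

\title{The degree of generic orbit recovery on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

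\begin{abstract}
When $V_L$ is the space of polynomial functions of degree at most $L$ on the sphere $S^d$, the orbit recovery problem asks for the least degree in which the invariants of the orthogonal group determine a generic element of $V_L$. We prove that for large $L$ this degree is the least $k$ with $k(k-1)/2>d$, with an uncertainty of one unit when $d=10,15,21,\dots$; for the rotation group it is always $d+1$. It follows that a generic probability measure on $S^d$, or on hyperbolic $d$-space, is determined up to isometry by the law of the distances between about $\sqrt{2d}$ random points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge2$ be an integer, set $n=d+1$, and let $G=\Or(n)$ act on the unit sphere $S^d\subset\R^n$. Write $V_L$ for the space of real polynomial functions of degree at most $L$ on $S^d$. We say that a family of $G$-invariant polynomials on $V_L$ \emph{separates generic orbits} if there is a nonzero polynomial $b$ on $V_L$ with the following property: when $b(f)\neq0$, every $f'\in V_L$ at which the family takes the same values as at $f$ lies in $G\cdot f$. Write $\kappa(d,L)$ for the least $j$ such that the invariants of degree at most $j$ separate generic orbits.

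This integer governs a basic problem of statistics. Suppose we observe copies of a generic $f$, each moved by an unknown, uniformly distributed element of $G$ and corrupted by Gaussian noise of variance $\sigma^2$. As $\sigma$ grows, the number of copies needed to estimate the orbit of $f$ has order $\sigma^{2\kappa(d,L)}$ \cite{APS,BBKNPW}.

Earlier results concern invariants of degree three. These determine a generic function on a compact \emph{group} up to translation \cite{Kakarala,ES}. For $S^2$, Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein conjectured that they determine a generic function up to finitely many orbits when $L\geq10$ \cite{BBKNPW}; this was proved by Fan, Lederman, Sun, Wang and Xu \cite{FLSWX}. Bendory, Edidin, Katz and Kreymer \cite{BEKK} obtained unique recovery in every dimension for functions given on \emph{several} concentric spheres. They need three spheres when $d=2$, and a number growing with $L$ when $d\geq3$. For a single sphere of dimension $d\ge3$ and large $L$, degree three is not enough, and we know of no earlier bound on $\kappa(d,L)$ that is independent of $L$.

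There is a natural guess. The invariants of degree $j$ describe a function of the $\binom j2$ distances between $j$ points, whereas $f$ is a function of $d$ variables. So let us fix, for the whole paper,
\[ k=\text{the least integer such that }\tbinom k2>d .\]
Then $k=\sqrt{2d}+O(1)$, and we have $3\le k\le n$ and $\binom{k-1}2\le d$. We shall prove that the guess is correct.

\begin{theo}\label{main}
For each $d\geq2$, the first three statements below hold for all sufficiently large $L$.
\begin{enumerate}[(a)]
\item \emph{(Theorem \ref{recovery} below.)} Every $G$-invariant polynomial on $V_L$ is a rational function of the invariants of degree at most $k$, and $\kappa(d,L)\le k$.
\item \emph{(Proposition \ref{lower}.)} We have $\kappa(d,L)=k$, except possibly when $d$ is one of the triangular numbers $10,15,21,\dots$. For these, $\kappa(d,L)$ is $k-1$ or $k$.
\item \emph{(Corollary \ref{rotation}.)} If $G$ is replaced by $\SO(n)$, the least degree that separates generic orbits is exactly $d+1$.
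\item \emph{(Corollary \ref{measures}.)} Let $X$ be $S^d$ or the hyperbolic space of dimension $d$. A compactly supported probability measure on $X$ whose moments avoid a certain countable family of algebraic hypersurfaces is determined, up to isometry, by the joint law of the mutual distances of $k$ independent samples.
\end{enumerate}
\end{theo}

Thus $\kappa(d,L)$ is eventually $3$ for $d=2$, $4$ for $3\le d\le5$, $5$ for $6\le d\le9$, and $15$ for $d=100$. Property (d) is a finite form of Gromov's reconstruction theorem \cite[\S$3\frac12.5$]{Gromov}, which uses samples of every size. Our claims of optimality concern $V_L$ only. For other notions of genericity fewer points may do: two are enough for generic finite configurations in Euclidean space \cite{BK}.

The usual approach to statements like (a) is \emph{frequency marching} \cite{BBKNPW,LM,BEKK}. One first recovers the spherical harmonics of low degree, then finds each new harmonic by solving a linear system. We follow this plan, and meet two difficulties. The first is to show that the linear system has full rank. We do so in \S\ref{sec:cov}, through a second moment computation of the kind used for random quantum states \cite{Lubkin,HNQTWY}. The second is that there is no visible place to start the march. In \S\ref{sec:result} we show that no starting point is needed: a finiteness argument on fields of definition forces the high harmonics to determine the low ones. The classical facts we use, and the lower bounds, are in \S\ref{sec:inv}.

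Let us end with what we have not been able to do. When $d=\binom{k-1}2\ge10$, the number of invariants of degree $k-1$ and the dimension of $V_L$ have the same order of growth. Our rank estimate needs a spare power of $L$, so it cannot decide between the two values in (b). The finiteness argument gives no explicit threshold for $L$. Finally, \S\ref{sec:cov} uses the compactness of $G$, and we do not treat the Euclidean motion group, for which we refer to \cite{BBE}.

\section{Invariants of spherical harmonics}\label{sec:inv}

\subsection{Harmonic polynomials}\label{harm}

Write $x\cdot y$ for the standard \emph{bilinear} form on $\C^n$. Consider the complex sphere $\Sigma=\{x\cdot x=1\}$ and the null cone $\Nc=\{z\cdot z=0\}$. Since $n\ge3$, both are irreducible, and $\Nc$ spans $\C^n$. Let $\Ha_\ell$ be the space of complex harmonic polynomials that are homogeneous of degree $\ell$. It is an irreducible, self-dual representation of $G$, of dimension $O(\ell^{d-1})$. The algebra of regular functions on $\Sigma$ is
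\[ \A=\bigoplus_{\ell\ge0}\Ha_\ell .\]
The complexification $V_{L,\C}$ of $V_L$ is the sum of the $\Ha_\ell$ for $\ell\le L$, and its dimension is asymptotic to $2L^d/d!$. We write $f_\ell$ for the components of $f$. Let $\int$ denote the mean over $S^d$, and set $(u,v)=\int uv$. This bilinear form is nondegenerate on each $\Ha_\ell$, and distinct $\Ha_\ell$ are orthogonal. All these objects are defined over $\Q$; coordinates on $\Ha_\ell$ will always refer to a rational basis.

We shall use three standard facts (see for instance \cite[\S5.6]{GW}).
\begin{enumerate}[(H1)]
\item The product $\Ha_\ell\cdot\Ha_m$ is contained in the sum of the $\Ha_j$ with $|\ell-m|\le j\le\ell+m$ and $j\equiv\ell+m$ modulo $2$.
\item The algebra $\A$ is a domain. If $\deg u$ is the largest $\ell$ with $u_\ell\ne0$, then $\deg(uv)=\deg u+\deg v$.
\item The functions $(z\cdot x)^\ell$, $z\in\Nc$, span $\Ha_\ell$. Evaluation on them identifies the dual of $\Ha_\ell$ with the regular functions of degree $\ell$ on $\Nc$. In particular, the elements of $\Ha_\ell$ have no common zero on $\Sigma$.
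\end{enumerate}

\subsection{Multilinear invariants}

The first fundamental theorem of invariant theory \cite[\S5.2]{GW} says that the $\Or(n)$-invariant polynomials in vectors $z_1,\dots,z_j$ are generated by the products $z_a\cdot z_b$. For $\SO(n)$ one must add the determinants of $n$ of the vectors.

Let us call \emph{multigraph} on $j$ vertices a family $m=(m_{ab})$ of nonnegative integers, indexed by the pairs of distinct vertices. The \emph{valence} of $a$ is $\sum_{b\neq a}m_{ab}$.

\begin{prop}\label{graphs}
To each multigraph $m$ with valences $\ell_1,\dots,\ell_j$ corresponds a $G$-invariant multilinear form $J_m$ on $\Ha_{\ell_1}\times\dots\times\Ha_{\ell_j}$, characterized by
\[ J_m\big((z_1\cdot x)^{\ell_1},\dots,(z_j\cdot x)^{\ell_j}\big)=\prod_{a<b}(z_a\cdot z_b)^{m_{ab}}\qquad(z_a\in\Nc).\]
These forms span the space of invariant multilinear forms. They are linearly independent if $j\le n$.
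\end{prop}

\begin{proof}
By (H3), multilinear forms are the same as regular functions on $\Nc^j$ of multidegree $(\ell_1,\dots,\ell_j)$. An invariant function on $\Nc^j$ extends, by averaging, to an invariant polynomial on $(\C^n)^j$. The first fundamental theorem then gives the spanning assertion. If $j\le n$, every complex symmetric $j\times j$ matrix with zero diagonal is the Gram matrix of $j$ null vectors; this gives independence.
\end{proof}

\begin{exem}
A multigraph on two or three vertices is determined by its valences. The invariants of degree two are thus spanned by the $\int f_\ell^2$ (the power spectrum), and those of degree three by the $\int f_{\ell_1}f_{\ell_2}f_{\ell_3}$ (the bispectrum). From four vertices on, the valences no longer determine the multigraph, and the extra freedom is what makes $k$ so small.
\end{exem}

\subsection{From invariants to orbits}

Suppose $L\ge2$ and $f\in V_{L,\C}$. Write $f_1(x)=v\cdot x$ and $f_2(x)=x\cdot Qx$, where $Q$ is symmetric with trace zero. Set
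\[ e_i(f)=Q^{i-1}v\quad(1\le i\le n),\qquad \Delta(f)=\det\big(e_1(f),\dots,e_n(f)\big).\]
The polynomial $\Delta$ is nonzero, as one sees by taking $Q$ diagonal with distinct entries and $v=(1,\dots,1)$. It satisfies $\Delta(\gamma f)=\det(\gamma)\Delta(f)$ for $\gamma\in G$.

\begin{lemm}\label{frame}
Suppose $\Delta(f)\ne0$, and suppose all $G$-invariant polynomials take the same values at $f$ and at $f'\in V_{L,\C}$. Then there is a unique matrix $R$ with $Re_i(f')=e_i(f)$ for all $i$. It lies in $\Or(n,\C)$, and $f'=f\circ R$.
\end{lemm}

\begin{proof}
The products $e_i(f)\cdot e_j(f)$ are invariants, so the two families of vectors have the same Gram matrix, which is invertible. This gives $R$ and its orthogonality. The coefficients of $f_\ell(\sum t_ie_i(f))$, as a polynomial in the $t_i$, are also invariants. Therefore $f'_\ell=f_\ell\circ R$.
\end{proof}

\subsection{Failure in low degree}

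Before turning to the positive results, let us record the obstructions. Together with Theorem \ref{main}(a), the next statement gives Theorem \ref{main}(b).

\begin{prop}\label{lower}
Suppose $\binom j2<d$, or $(j,d)$ is $(3,3)$ or $(4,6)$. For large $L$, the invariants of degree at most $j$ do not separate generic orbits in $V_L$.
\end{prop}

\begin{proof}
Let $N_L$ be the dimension of the space of invariants of degree at most $j$. It is enough to check that $N_L<\dim V_L-\dim G$. Indeed, on the dense open set where their differentials have maximal rank, the common level sets of these invariants are then manifolds of dimension greater than $\dim G$.

By Proposition \ref{graphs}, the dimension of the space of homogeneous invariants of degree $i$ is at most the number of multigraphs on $i$ vertices with valences at most $L$, counted up to permutation of the vertices. So $N_L=O(L^{\binom j2})$, which settles the case $\binom j2<d$.

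For $j\geq3$, a multigraph fixed by a nontrivial permutation lies in one of finitely many proper linear subspaces. Hence
\[ N_L\le\big(\mathrm{vol}(P_j)/j!+o(1)\big)L^{\binom j2},\]
where $P_j$ is the polytope of real $m\ge0$ whose valences are at most $1$. Singling out the largest coordinate, we find $\mathrm{vol}(P_3)=3\int_0^1\min(t,1-t)^2dt=\frac14$. Singling out the three edges at one vertex, we find $\mathrm{vol}(P_4)\le\frac16\mathrm{vol}(P_3)=\frac1{24}$. The leading coefficient of our bound is therefore $\frac1{24}$ for $j=3$, and at most $\frac1{576}$ for $j=4$. That of $\dim V_L$ is $\frac13$ for $d=3$, and $\frac1{360}$ for $d=6$.
\end{proof}

\section{Covariants with values in the top harmonic}\label{sec:cov}

A \emph{covariant} is a $G$-equivariant polynomial map. If $c$ is a covariant of degree $k-1$ with values in $\Ha_L$, then $f\mapsto(f_L,c(f))$ is an invariant of degree $k$. The next result says that such invariants determine $f_L$ from the lower harmonics of a generic $f$.

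\begin{prop}\label{span}
There is an integer $L_0$ with the following property. For every $L>L_0$, there are covariants
\[ c_1,\dots,c_D:\ V_{\lfloor4L/5\rfloor,\C}\longrightarrow\Ha_L\qquad(D=\dim\Ha_L),\]
homogeneous of degree $k-1$ and defined over $\Q$, whose determinant is not identically zero.
\end{prop}

The space of covariants of a given degree has a basis defined over $\Q$. So we need only find one complex $f$ at which the values of the covariants of degree $k-1$ span $\Ha_L$. In this section, $c$ and $C$ denote positive constants that depend only on $d$, and $L$ is large.

\subsection{Windows of degrees}

\begin{nota}\label{windows}
Set $r=k-1$, so that $r\geq2$. Let $a_1,\dots,a_r$ be proportional to $3^{-1},\dots,3^{-r}$, with sum $1$. Then $a_1\le\frac34$ and $a_i-\sum_{j>i}a_j\geq a_r/2$ for all $i$. Fix $\delta>0$ such that $r(2d+1)\delta<a_r/4$. For $1\le i\le r$ and $1\le t\le d$, consider the interval
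\[ I_{i,t}=\big(a_i+2t\delta,\ a_i+(2t+1)\delta\big).\]
These $rd$ intervals are pairwise disjoint and contained in $(0,\frac45)$. Until \S\ref{boost}, we fix $t$ and set
\[ W_0=\Ha_L,\qquad W_i=\bigoplus_{\ell/L\in I_{i,t}}\Ha_\ell\quad(1\le i\le r),\qquad W_B=\bigotimes_{i\in B}W_i .\]
We write $\mathcal I$ for the space of $G$-fixed vectors in $W_0\otimes\dots\otimes W_r$, and $\iota$ for its dimension.
\end{nota}

\begin{lemm}\label{many}
We have $\iota\ge cL^d$, and therefore $D/\iota\le C/L$.
\end{lemm}

\begin{proof}
Since $k\le n$, Proposition \ref{graphs} shows that $\iota$ is the number of multigraphs on $\{0,\dots,r\}$ with valence $L$ at $0$ and valence in $L\cdot I_{i,t}$ at each $i\geq1$. Consider the real $m>0$ with valence $1$ at $0$ and valence in $I_{i,t}$ at each $i\geq 1$. They form an open subset of the hyperplane $\sum_im_{0i}=1$. This subset is nonempty: take $m_{0i}=a_i$, and $m_{ij}=(2t+\frac12)\delta/(r-1)$ for $i,j\ge1$. Its dilate by $L$ thus contains at least $cL^{\binom k2-1}$ integer points, and $\binom k2-1\ge d$.
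\end{proof}

\subsection{A bound on multiplicities}

We recall the theory of pluriharmonic polynomials \cite{KV}, \cite[\S5.6]{GW}. Suppose $2b\le n$. Every homogeneous polynomial in $b$ vectors $x_1,\dots,x_b\in\C^n$ is a sum of products of homogeneous polynomials in the $x_i\cdot x_j$ by homogeneous pluriharmonic polynomials. Under $G\times\mathrm{GL}_b$, the space of pluriharmonic polynomials is $\bigoplus_\lambda\pi_\lambda\otimes\tau_\lambda$, where $\lambda$ runs through the partitions with at most $b$ parts. Here $\tau_\lambda$ is the irreducible representation of $\mathrm{GL}_b$ with highest weight $\lambda$, and the $\pi_\lambda$ are pairwise inequivalent irreducible representations of $G$. The restriction of $\pi_\lambda$ to $\SO(n)$ is the irreducible representation with highest weight $\lambda$, or the sum of that representation and its mirror image.

\begin{lemm}\label{mult}
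If $B$ is a proper subset of $\{1,\dots,r\}$, then every irreducible representation $\pi$ of $G$ occurs in $W_B$ with multiplicity at most $C\dim\pi$.
\end{lemm}

\begin{proof}
We may assume that $b=|B|$ is positive. Since $b\le k-2$, we have
\begin{equation}\label{bsmall}
\tbinom{b+1}2\le d,\qquad\text{hence}\qquad 2b\le n .
\end{equation}
The space $W_B$ consists of functions on $(S^d)^b$ that are restrictions of polynomials of total degree at most $bL$. On $(S^d)^b$ we have $x_i\cdot x_i=1$, which leaves $\binom b2$ scalar products. So every constituent of $W_B$ is some $\pi_\lambda$, and its multiplicity is at most
\begin{equation}\label{upper}
(bL+1)^{\binom b2}\dim\tau_\lambda .
\end{equation}

Suppose $\pi_\lambda$ occurs in $\bigotimes_{j\in B}\Ha_{\ell_j}$, where $\ell_j/L\in I_{j,t}$. Let $i$ be the least element of $B$. By self-duality, $\Ha_{\ell_i}$ occurs in $\pi_\lambda\otimes\bigotimes_{j\ne i}\Ha_{\ell_j}$. Comparing the first coordinates of weights, we get
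\[ \lambda_1\ \ge\ \ell_i-\sum_{j\in B,\ j>i}\ell_j\ \ge\ a_rL/4 .\]

We now apply Weyl's dimension formula for $\SO(n)$. It is a product, over the positive roots $\alpha$, of factors $\langle\lambda+\rho,\alpha\rangle/\langle\rho,\alpha\rangle\geq1$. The roots $\varepsilon_i-\varepsilon_j$ with $i<j\le b$ contribute $\dim\tau_\lambda$. Consider also the roots $\varepsilon_1+\varepsilon_j$ with $j\ge2$, the roots $\varepsilon_1-\varepsilon_j$ with $j>b$, and the root $\varepsilon_1$ if $n$ is odd. There are $n-b-1=d-b$ of them, and each contributes at least $\lambda_1/n$. Therefore
\[ \dim\pi_\lambda\ge cL^{d-b}\dim\tau_\lambda .\]
Together with \eqref{upper}, this bounds the multiplicity by $CL^{\binom{b+1}2-d}\dim\pi_\lambda$. The exponent is nonpositive by \eqref{bsmall}.
\end{proof}

\subsection{Random contractions}

Equip the $W_i$ with their Hermitian $L^2$ inner products. Given $u=(u_1,\dots,u_r)$ with $u_i\in W_i$, let $T_u:\mathcal I\to W_0$ be the contraction against $u_1\otimes\dots\otimes u_r$. Contracting $J\in\mathcal I$ with the components of $f$ in $W_1,\dots,W_r$, through the bilinear form $(\cdot,\cdot)$, defines a covariant of degree $r$. Its value at $f=\bar u_1+\dots+\bar u_r$ is $T_uJ$.

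\begin{lemm}\label{almost}
There exists $u$ such that the image of $T_u$ has codimension at most $CD/L$ in $\Ha_L$.
\end{lemm}

\begin{proof}
Let $s$ be the largest rank of $T_u$, and set $M_u=T_uT_u^\ast$. By the Cauchy--Schwarz inequality, $(\tr M_u)^2\le s\tr(M_u^2)$ for all $u$. Take for the $u_i$ independent standard complex Gaussian vectors, and write $\mathbf E$ for the expectation. We obtain
\begin{equation}\label{CS}
(\mathbf E\tr M_u)^2\le s\,\mathbf E\tr(M_u^2).
\end{equation}

Let $P$ be the orthogonal projection of $W_0\otimes\dots\otimes W_r$ onto $\mathcal I$. Then $M_u$ is the partial trace over $W_1,\dots,W_r$ of $P\,(1\otimes u_1u_1^\ast\otimes\dots\otimes u_ru_r^\ast)$. We have $\mathbf E(u_iu_i^\ast)=1$, and $\mathbf E(u_iu_i^\ast\otimes u_iu_i^\ast)$ is the sum of the identity and the flip of $W_i\otimes W_i$. Expanding the product over $i$, we find
\begin{equation}\label{wick}
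\mathbf E\tr M_u=\iota,\qquad\mathbf E\tr(M_u^2)=\sum_{B\subset\{1,\dots,r\}}\tr(P_B^2),
\end{equation}
where $P_B$ is the partial trace of $P$ over $W_B$.

Since $P$ is the average of the action of $G$, the operator $P_B$ is the average of the action of $\gamma\in G$ on the remaining factors, weighted by the character of $W_B$ at $\gamma$. On each irreducible summand $\pi$, it acts by the multiplicity of $\pi^\ast$ in $W_B$ divided by $\dim\pi$. Moreover $\tr P_B=\iota$. If $B$ is a proper subset, Lemma \ref{mult} gives $0\le P_B\le C$, whence $\tr(P_B^2)\le C\iota$. If $B=\{1,\dots,r\}$, then $P_B$ is a scalar on the irreducible space $W_0$, and $\tr(P_B^2)=\iota^2/D$.

By \eqref{CS} and \eqref{wick}, we thus have $\iota^2\le s(\iota^2/D+C\iota)$. So $s\ge D(1-CD/\iota)$, and Lemma \ref{many} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{span}}\label{boost}

We first note that if $Z$ and $Z'$ are subspaces of $\Ha_L$, there is $\gamma\in G$ such that
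\begin{equation}\label{average}
\dim(Z\cap\gamma Z')\le\dim Z\,\dim Z'/D .
\end{equation}
Indeed, the left-hand side is at most the trace of the product of the orthogonal projections onto $Z$ and $\gamma Z'$. By Schur's lemma, the average of that trace over $G$ is the right-hand side.

For each $t\in\{1,\dots,d\}$, Lemma \ref{almost} provides a function $f^{(t)}$ and a family of covariants, both involving only the degrees in the windows $L\cdot I_{i,t}$. The orthogonal complement $Z_t$ of the span of their values has dimension at most $CD/L$. Windows attached to different values of $t$ are disjoint. So for any $\gamma_1,\dots,\gamma_d\in G$, a vector orthogonal to the values of all these covariants at $f=\sum_t\gamma_tf^{(t)}$ lies in $\bigcap_t\gamma_tZ_t$. Using \eqref{average} repeatedly, we can choose the $\gamma_t$ so that this intersection has dimension at most $D(C/L)^d$. Since $D=O(L^{d-1})$, the intersection is zero for large $L$. \qed

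\section{Recovery of generic orbits}\label{sec:result}

\begin{theo}\label{recovery}
There is an integer $L_1\geq2$ such that the following holds for all $L\ge L_1$.
\begin{enumerate}[(i)]
\item Every $G$-invariant polynomial on $V_L$ is a rational function of the invariants of degree at most $k$.
\item There is a nonzero homogeneous polynomial $b_L$ on $V_L$, divisible by $\Delta$, with the following property. If $f,f'\in V_{L,\C}$ have the same invariants of degree at most $k$, and $b_L(f)\ne0$, then $f'=f\circ R$, where $R$ is the matrix of Lemma \ref{frame}.
\end{enumerate}
\end{theo}

When $f$ and $f'$ are real, so is $R$; thus (ii) implies $\kappa(d,L)\le k$. To prove the theorem, we shall take all the harmonics at once, and compare a generic $f$ with its conjugates over the field generated by its invariants of low degree.

\subsection{Preliminaries on fields}

\begin{nota}
Fix a sequence $f=(f_\ell)_{\ell\ge0}$, with $f_\ell\in\Ha_\ell$, whose coordinates are algebraically independent over $\Q$. Consider the following countable subfields of $\C$:
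\begin{align*}
\K_L&:\ \text{generated by the coordinates of }f_0,\dots,f_L;\\
\E_L&:\ \text{generated by the values at $f_0+\dots+f_L$ of the invariants in $\Q[V_L]$ of degree at most $k$};\\
\K,\ \E&:\ \text{the unions of the $\K_L$ and of the $\E_L$}.
\end{align*}
Write $\xi$ for the finite list of coordinates of $f_0,\dots,f_{L_0}$.
\end{nota}

If $L>L_0$, the vectors $c_j(f)$ of Proposition \ref{span} form a basis of $\Ha_L$ with coordinates in $\K_{L-1}$, and the numbers $(f_L,c_j(f))$ lie in $\E_L$. So $\K_L=\E_L\K_{L-1}$. By induction,
\begin{equation}\label{march}
\K_L=\E_L(\xi)\quad(L\ge L_0),\qquad\K=\E(\xi).
\end{equation}
In particular, the transcendence degree $e=\trdeg(\K/\E)$ is finite. The next lemma is an instance of the existence of finitely generated fields of definition \cite{Weil}.

\subsubsection{Stabilization}

\begin{lemm}\label{stable}
There is $L_1\ge\max(L_0,2)$ such that for all $L\ge L_1$, we have $\K_L\cap\E=\E_L$ and $\trdeg(\K_L/\E_L)=e$.
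\end{lemm}

\begin{proof}
The ideal of polynomial relations satisfied by $\xi$ over $\E$ has finitely many generators. Choose $L_1$ so that their coefficients lie in $\E_{L_1}$. For $L\ge L_1$, the natural map $\E\otimes_{\E_L}\E_L[\xi]\to\E[\xi]$ is then an isomorphism. By \eqref{march}, this means that $\K_L$ and $\E$ are linearly disjoint over $\E_L$. Both assertions follow.
\end{proof}

\subsubsection{Free conjugates}

Let us say that a field embedding $\sigma:\K\to\C$ is \emph{free} if it is the identity on $\E$ and $\trdeg(\K(\sigma\xi)/\K)=e$.

\begin{lemm}\label{fixed}
An element of $\K$ that is fixed by all free embeddings lies in $\E$.
\end{lemm}

\begin{proof}
Choose a transcendence basis $t_1,\dots,t_e$ of $\K$ over $\E$, and complex numbers $t'_1,\dots,t'_e$ that are algebraically independent over $\K$. Every embedding that fixes $\E$ and sends each $t_i$ to $t'_i$ is free. Suppose $y\in\K$ is not in $\E$. If $y$ is transcendental over $\E$, we may take $t_1=y$; then such an embedding moves $y$. If $y$ is algebraic over $\E$, it has a conjugate $y'\neq y$. The map $y\mapsto y'$, $t_i\mapsto t'_i$ defines an embedding of $\E(y,t_1,\dots,t_e)$, which extends to $\K$.
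\end{proof}

We now fix a free embedding $\sigma$. Applying it to coordinates, we obtain a sequence $f'=\sigma(f)$. For $L\geq L_1$, set $\F_L=\K_L(\sigma\xi)$. By \eqref{march}, this field contains the coordinates of $f_\ell$ and $f'_\ell$ for all $\ell\le L$.

\begin{lemm}\label{free}
For $L\ge L_1$, the coordinates of the $f_\ell$, $\ell>L$, are algebraically independent over $\F_L$.
\end{lemm}

\begin{proof}
For every $M\ge L_1$, Lemma \ref{stable} gives
\[ e=\trdeg(\K(\sigma\xi)/\K)\le\trdeg(\F_M/\K_M)\le\trdeg(\E_M(\sigma\xi)/\E_M)=e .\]
So $\trdeg(\F_M/\F_L)=\trdeg(\K_M/\K_L)$ for $M\ge L$. The right-hand side is the number of coordinates of $f_{L+1},\dots,f_M$, and these generate $\F_M$ over $\F_L$.
\end{proof}

\subsection{Comparison of $f$ and $f'$}

Our aim is now to show that $f'$ comes from $f$ by a complex orthogonal transformation. Given an integer $N$, set $N'=\lfloor4N/5\rfloor$, assume $N'\ge L_1$, and consider
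\[ Y_N=\bigoplus_{N'<L\le N}\Ha_L .\]

\subsubsection{An isometry between high harmonics}

\begin{lemm}\label{isometry}
There is a linear automorphism $U_N$ of $Y_N$, preserving each $\Ha_L$, such that for all $u,u'\in Y_N$ and all $\ell\le N'$,
\begin{equation}\label{iso}
(U_Nu,U_Nu')=(u,u'),\qquad(f'_\ell\,U_Nu,\,U_Nu')=(f_\ell\,u,\,u').
\end{equation}
\end{lemm}

\begin{proof}
Suppose $N'<L\le N$. The covariants of Proposition \ref{span} involve only harmonics of degree at most $N'$. So the $c_j(f)$, and their conjugates $c_j(f')$, form two bases of $\Ha_L$ with coordinates in $\F_{N'}$. Define $U_N$ on $\Ha_L$ by
\[ (U_Nu,c_j(f'))=(u,c_j(f))\qquad(1\le j\le D).\]
It is invertible, and its matrix has entries in $\F_{N'}$. The numbers $(f_L,c_j(f))$ lie in $\E$ and are fixed by $\sigma$; hence $f'_L=U_Nf_L$.

Set $h=\sum_{N'<L\le N}f_L$, so that $\sigma(h)=U_Nh$. Since $k\ge3$, the numbers $\int h^2$ and $\int f_\ell h^2$ lie in $\E$. Thus \eqref{iso} holds for $u=u'=h$. For $u=u'$, both sides of each identity are quadratic forms in $u$ with coefficients in $\F_{N'}$. By Lemma \ref{free}, the coordinates of $h$ are algebraically independent over that field. The quadratic forms are therefore equal, and we conclude by polarization.
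\end{proof}

\subsubsection{An algebra homomorphism}

Say that $L$ is \emph{$s$-central} for $N$ if $N'+s<L\le N-s$; for fixed $s$, such $L$ exist when $N$ is large. Say that a pair $(\varphi,\psi)\in\A\times\A$ is \emph{linked} if there is an integer $s\ge\max(\deg\varphi,\deg\psi)$ such that
\[ U_N(\varphi u)=\psi\,U_N(u)\]
for all large $N$, all $s$-central $L$ and all $u\in\Ha_L$. By (H1), both $\varphi u$ and $\psi\,U_N(u)$ lie in $Y_N$.

\begin{lemm}\label{theta}
The linked pairs form the graph of an injective algebra homomorphism $\theta:\A'\to\A$, where $\A'$ is a subalgebra of $\A$. This subalgebra contains every $f_\ell$, and $\theta(f_\ell)=f'_\ell$.
\end{lemm}

\begin{proof}
Linked pairs form a vector space containing $(1,1)$. Suppose $(\varphi,\psi)$ and $(\varphi',\psi')$ are linked, with integers $s$ and $s'$. If $L$ is $(s+s')$-central and $u\in\Ha_L$, then the components of $\varphi'u$ have $s$-central degrees. So
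\[ U_N(\varphi\varphi'u)=\psi\,U_N(\varphi'u)=\psi\psi'\,U_N(u),\]
and linked pairs form an algebra. Since $\A$ is a domain and $U_N$ is injective, a linked pair with one zero entry is zero. Finally, if $L$ is $\ell$-central and $u\in\Ha_L$, then \eqref{iso} shows that $U_N(f_\ell u)$ and $f'_\ell\,U_N(u)$ have the same scalar product with every element of $Y_N$. Hence $(f_\ell,f'_\ell)$ is linked.
\end{proof}

\begin{lemm}\label{birational}
The algebras $\A'$ and $\A$ have the same field of fractions.
\end{lemm}

\begin{proof}
Suppose $\ell$ is odd and all elements of $\Ha_\ell$ take the same value at two points $p,q\in\Sigma$. Then $(z\cdot p)^\ell=(z\cdot q)^\ell$ on $\Nc$. Since $\Nc$ is irreducible and spans $\C^n$, we have $p=\zeta q$ with $\zeta^\ell=1$. Also $\zeta^2=1$, because $p\cdot p=q\cdot q=1$. So $p=q$.

Consider then the triples $(p,q,h)$ in which $p\ne q$ and $h\in\Ha_1\oplus\Ha_3\oplus\dots\oplus\Ha_{4d+1}$ satisfies $h_\ell(p)=h_\ell(q)$ for all $\ell$. The pair $(p,q)$ depends on $2d$ parameters and imposes $2d+1$ independent linear conditions on $h$. The possible $h$ therefore lie in a proper subvariety defined over $\Q$, which our generic $f$ avoids. So $(f_1,f_3,\dots,f_{4d+1})$ is injective on $\Sigma$. In characteristic zero, an injective morphism is birational onto its image.
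\end{proof}

\begin{prop}\label{conjugate}
There is $R\in\Or(n,\C)$ such that $f'_\ell=f_\ell\circ R$ for all $\ell$.
\end{prop}

\begin{proof}
Let $x_i$ be a coordinate function. By Lemma \ref{birational}, we can write $\beta x_i=\alpha$ with $\alpha,\beta\in\A'$ and $\beta\ne0$. Set $y_i=\theta(\alpha)/\theta(\beta)$, a rational function on $\Sigma$. There is an integer $s\geq1$ such that for large $N$, for $s$-central $L$ and for $u\in\Ha_L$,
\[ \theta(\beta)\,U_N(x_iu)=U_N(\alpha u)=\theta(\alpha)\,U_N(u).\]
In other words, $y_i\,U_N(u)=U_N(x_iu)$. As $U_N$ maps $\Ha_L$ onto itself, (H1) gives
\[ y_i\cdot\Ha_L\subset\Ha_{L-1}\oplus\Ha_{L+1}.\]
By (H3), the function $y_i$ is regular on $\Sigma$. By (H2), it has degree at most one; and the inclusion above shows that its constant term is zero. So $y_i$ is a linear form, and $(x_i,y_i)$ is linked.

It follows that $\A'=\A$, and that $\theta$ is the substitution $x\mapsto Rx$ for some matrix $R$. Applying $\theta$ to $x\cdot x=1$, we see that $Rx\cdot Rx=1$ on $\Sigma$; so $R$ is orthogonal. Finally, $f'_\ell=\theta(f_\ell)=f_\ell\circ R$.
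\end{proof}

\subsection{Proof of Theorem \ref{recovery}}

Suppose $L\ge L_1$, and let $p\in\Q[V_L]$ be invariant under $G$, hence under $\Or(n,\C)$. By Proposition \ref{conjugate}, the value of $p$ at $f_0+\dots+f_L$ is fixed by every free embedding. By Lemmas \ref{fixed} and \ref{stable}, it lies in $\E\cap\K_L=\E_L$. Since the coordinates of $f$ are algebraically independent, this proves (i).

Let $\mathcal R$ be the graded subalgebra of $\Q[V_L]^G$ generated by the invariants of degree at most $k$. Choose finitely many homogeneous generators $p_i$ of $\Q[V_L]^G$. The $b\in\mathcal R$ such that $bp_i\in\mathcal R$ for all $i$ form a homogeneous ideal, which is nonzero by (i). Choose a nonzero homogeneous $b$ in it, and set $b_L=b\Delta$. If all elements of $\mathcal R$ agree at two points, and $b_L$ is nonzero at the first, then the $p_i=(bp_i)/b$ agree at these points. Lemma \ref{frame} now gives (ii). \qed

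\subsection{Rotations, and measures}

\begin{coro}\label{rotation}
For large $L$, the $\SO(n)$-invariants of degree at most $n$ separate generic $\SO(n)$-orbits in $V_L$, and those of degree at most $n-1$ do not.
\end{coro}

\begin{proof}
By (H3) and the first fundamental theorem, an $\SO(n)$-invariant of degree less than $n$ is $G$-invariant. It cannot distinguish a function from its mirror image, although the two lie in different $\SO(n)$-orbits wherever $\Delta\ne0$.

In the other direction, consider the nonzero function
\[ \det(z_1,\dots,z_n)\prod_{a<b}(z_a\cdot z_b)^{a+b}\]
on $\Nc^n$. Its degree in $z_a$ is $\ell_a=1+(n-2)a+n(n+1)/2$, and these degrees are pairwise distinct. By (H3), it defines a nonzero multilinear form on $\Ha_{\ell_1}\times\dots\times\Ha_{\ell_n}$. For large $L$, this is a nonzero polynomial $\omega$ of degree $n$ on $V_L$, such that $\omega(\gamma f)=\det(\gamma)\omega(f)$.

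Suppose $b_L(f)\omega(f)\ne0$, and $f'\in V_L$ has the same $\SO(n)$-invariants of degree at most $n$ as $f$. Since $k\le n$, Theorem \ref{recovery} gives $f'=\gamma f$ for some $\gamma\in G$. The equality $\omega(f')=\omega(f)$ forces $\det\gamma=1$.
\end{proof}

To state the last result, let $X$ be the sphere or the hyperbolic space of dimension $d$. We view the sphere as $\Sigma\cap\mathsf V$ with $\mathsf V=\R^n$, and hyperbolic space as one sheet of $\Sigma\cap\mathsf V$ with $\mathsf V=\R\oplus i\R^d$. Then $x\cdot y$ is the cosine, or the hyperbolic cosine, of the distance between $x$ and $y$. A compactly supported probability measure $\mu$ on $X$ has \emph{moments} $\mu_L\in V_{L,\C}$, defined by $(\mu_L,u)=\int_Xu\,d\mu$ for $u\in V_{L,\C}$.

\begin{coro}\label{measures}
Let $\mu$ and $\mu'$ be compactly supported probability measures on $X$, and suppose $b_L(\mu_L)\ne0$ for infinitely many $L$. If the mutual distances of $k$ independent samples have the same joint law under $\mu$ and $\mu'$, then an isometry of $X$ sends $\mu'$ to $\mu$.
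\end{coro}

\begin{proof}
A homogeneous invariant of degree $j\le k$, evaluated at $\mu_L$, is the integral against $\mu^{\otimes j}$ of an invariant regular function on $\Sigma^j$. That function is a polynomial in the $x_a\cdot x_b$. So $\mu_L$ and $\mu'_L$ have the same invariants of degree at most $k$.

By Theorem \ref{recovery}, we have $\mu'_L=\mu_L\circ R$ for infinitely many $L$, where the matrix $R$ of Lemma \ref{frame} does not depend on $L$. For $\mu_L$, the vector $v$ and the matrix $Q$ are real multiples of $\int y\,d\mu(y)$ and $\int(yy^{\mathsf T}-\frac1n\mathrm{Id})\,d\mu(y)$. Hence the vectors $e_i(\mu_L)$ lie in $\mathsf V$, as do the $e_i(\mu'_L)$, and $R$ preserves $\mathsf V$. The measures $R_\ast\mu'$ and $\mu$ agree on all polynomials, so they are equal by the Stone--Weierstrass theorem. In the hyperbolic case, this also shows that $R$ preserves the sheet $X$.
\end{proof}

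The hypothesis on $\mu$ is indeed generic. The moments $\mu_L$ of probability measures fill a convex set with nonempty interior in a real form of the hyperplane $f_0=1$. Being homogeneous and nonzero, $b_L$ does not vanish identically there. In particular, Corollary \ref{measures} applies almost surely to any random measure for which each $\mu_L$ has an absolutely continuous law on that real form.

\begin{thebibliography}{99}

\bibitem{APS} E. Abbe, J. M. Pereira and A. Singer, \emph{Estimation in the group action channel}, Proc. IEEE Int. Symp. Inform. Theory (2018), 561--565.

\bibitem{BBE} A. Balanov, T. Bendory and D. Edidin, \emph{Orbit recovery under the rigid motions group}, arXiv:2512.07405.

\bibitem{BBKNPW} A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry and A. S. Wein, \emph{Estimation under group actions: recovering orbits from invariants}, Appl. Comput. Harmon. Anal. \textbf{66} (2023), 236--319.

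\bibitem{BEKK} T. Bendory, D. Edidin, J. Katz and S. Kreymer, \emph{Orbit recovery for spherical functions}, arXiv:2508.02674.

\bibitem{BK} M. Boutin and G. Kemper, \emph{On reconstructing $n$-point configurations from the distribution of distances or areas}, Adv. in Appl. Math. \textbf{32} (2004), 709--735.

\bibitem{ES} D. Edidin and M. Satriano, \emph{Orbit recovery for band-limited functions}, SIAM J. Appl. Algebra Geom. \textbf{8} (2024), 733--755.

\bibitem{FLSWX} Z. Fan, R. R. Lederman, Y. Sun, T. Wang and S. Xu, \emph{Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM}, Ann. Statist. \textbf{52} (2024), 52--77.

\bibitem{GW} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{Gromov} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

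\bibitem{HNQTWY} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, \emph{Holographic duality from random tensor networks}, J. High Energy Phys. (2016), no.~11, 009.

\bibitem{Kakarala} R. Kakarala, \emph{The bispectrum as a source of phase-sensitive invariants for Fourier descriptors: a group-theoretic approach}, J. Math. Imaging Vision \textbf{44} (2012), 341--353.

\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{LM} A. Liu and A. Moitra, \emph{Algorithms from invariants: smoothed analysis of orbit recovery over $\mathrm{SO}(3)$}, arXiv:2106.02680.

\bibitem{Lubkin} E. Lubkin, \emph{Entropy of an $n$-system from its correlation with a $k$-reservoir}, J. Math. Phys. \textbf{19} (1978), 1028--1031.

\bibitem{Weil} A. Weil, \emph{Foundations of algebraic geometry}, Amer. Math. Soc. Colloq. Publ. 29, revised edition, 1962.

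\end{thebibliography}

\end{document}
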